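# Screening Frontiers, One Type at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang (2026) proves that every surplus-elasticity frontier is an optimal menu, for any compact allocation space and any redistributive welfare weights. We give a short, self-contained proof. It rests on a stronger fact: every mechanism can be replaced by one that uses only lotteries over neighboring frontier allocations and gives the principal weakly more *at every type*. For finitely many types, the replacement is built in one pass from the lowest type to the highest. Because the comparison holds type by type, the general case follows from the finite intersection property. Neither the type distribution nor the allocation space is approximated. The same lemma also gives Yang's optimality theorems for generalized frontiers and stochastic mechanisms.

## 1 Introduction

A seller can usually make many more products than she should offer. Which ones can she discard? Yang (2026) shows that she can discard everything outside a ***surplus-elasticity frontier***. This is a chain of products along which demand becomes higher and less elastic, and which dominates every other product in both level and elasticity.

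Yang first moves each type to a lottery over frontier products. This preserves only the downward incentive constraints, and the main difficulty is to restore the upward ones. He shows that the relaxed program with finitely many types has a solution, makes it monotone by a repeated exchange argument, and tightens its constraints by a revenue-neutral perturbation. Two approximation arguments then reach a continuum of types and a general allocation space.

We replace all of this with one lemma. Go through the types in increasing order, keeping a price list. For each type, either discard his contract, add it at a weakly higher price, or add it as it stands. One of these three moves always leaves the principal weakly better off than before at every type seen so far. Two of the moves appear in the following example.

**Example 1.** Two types value a good at $1$ and $2$. The principal counts revenue plus weighted utility, with weights $\lambda_1\ge\lambda_2$. Suppose the low type buys at price $1$, while the high type receives no good and a grant of $2$. The downward constraint holds, but the low type wants the grant. If $\lambda_2\le3$, discard the grant. The high type then buys, and the principal's payoff from him goes from $2\lambda_2-2$ to $\lambda_2+1$, which is no smaller. If $\lambda_2>3$, offer the grant to both types. Since $\lambda_1>3$, her payoff from the low type rises from $1$ to $2\lambda_1-2$. ∎

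The probabilities of the types play no role in the example, and this is what shortens the proof. An improvement at a given type is a closed condition on that type's contract. By compactness, if any finite number of these conditions can be met together, then all of them can.

**Related Literature.** The only earlier proof we know is that of Yang (2026). It takes its approximation of types from Yang (2025). Its approximation of allocations rests on Madarász and Prat (2017) and Carroll (2017). For generalized frontiers, Yang replaces the second approximation by a measurable selection theorem but still needs the first.

Our first and last steps follow Yang's ideas, with shorter proofs. The lotteries over neighboring allocations, their purification by a monotone coupling, and the use of Helly's theorem are all his. Our contribution is the middle step, Lemma 2. The last inequality in its Case 3 is the "mirror-image" comparison from the proof of Lemma 2 in Yang (2026). Its Case 2 follows the running-maximum pattern found in Yang (2025) and Krähmer and Strausz (2025).

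Relaxing a screening problem to its global downward constraints goes back at least to Moore (1984) and Matthews and Moore (1987). Curello and Sinander (2020) and Gan and Li (2026) use type-by-type dominance in other screening problems. Gonczarowski, Kominers, and Shorrer (2023) develop compactness as a general way to pass from finite to infinite economic models.

Section 2 sets up the model, Section 3 states the results, and Section 4 proves the main theorem in full. Section 5 concludes. The appendix proves the extensions.

## 2 Model

We use the model of Yang (2026). Allocations form a compact metric space $\mathcal X$, which contains an outside option $\varnothing$. The type $t\in\mathcal T=[\underline t,\overline t]$ has a distribution $F$ with a continuous positive density $f$. Type $t$ gets utility $v(x,t)-p$ from allocation $x$ at price $p$. Both $v$ and its derivative $v_t$ are continuous on $\mathcal X\times\mathcal T$. We have $v(\varnothing,\cdot)=0$, and $v(x,\cdot)$ is positive and strictly increasing for $x\ne\varnothing$.

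A ***mechanism*** is a measurable map $(x,p):\mathcal T\to\mathcal X\times\mathbb R$ satisfying incentive compatibility (IC) and individual rationality (IR):
$$v(x(t),t)-p(t)\ \ge\ \max\{v(x(s),t)-p(s),\,0\}\qquad\text{for all }s,t.$$
The principal maximizes
$$\mathbb E\big[\lambda(t)\big(v(x(t),t)-p(t)\big)+p(t)\big].$$
The ***welfare weight*** $\lambda\ge0$ is continuous and nonincreasing, with $\mathbb E[\lambda]\le1$.

A ***menu*** is a subset of $\mathcal X$ containing $\varnothing$. It is ***optimal*** if an optimal mechanism exists with all its allocations in the menu. It is ***optimal among stochastic mechanisms*** if that mechanism remains optimal when lotteries in $\Delta(\mathcal X)$ are allowed. For a lottery $a$, we write $v(a,t)$ for its expected value.

The ***demand curve*** of $x$ is $P(x,q)=v(x,F^{-1}(1-q))$. Its ***elasticity*** is $\eta(x,q)=|\mathrm d\log P/\mathrm d\log q|^{-1}$, with $\eta(\varnothing,\cdot)=\infty$.

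## 3 Main Results

### 3.1 Optimality of the Frontier

A compact menu $\mathcal X^\star$ is a ***surplus-elasticity frontier*** if:

- *(i)* every $x\notin\mathcal X^\star$ has some $y\in\mathcal X^\star$ with $P(x,\cdot)\le P(y,\cdot)$ and $\eta(x,\cdot)\le\eta(y,\cdot)$;
- *(ii)* $\mathcal X^\star$ has a total order in which $y'\prec y$ implies $P(y',\cdot)<P(y,\cdot)$ and $\eta(y',\cdot)>\eta(y,\cdot)$ on $(0,1)$.

**Theorem 1** (Yang 2026, Theorem 1). *If $\mathcal X^\star$ is a surplus-elasticity frontier, then $\mathcal X^\star$ is optimal.*

At $q=1-F(t)$, we have $\eta(x,q)=\frac{v(x,t)}{v_t(x,t)}\cdot\frac{f(t)}{1-F(t)}$. A less elastic demand curve therefore means a larger logarithmic derivative of $v$ in $t$. We use the definition only through two consequences:

- **(F1)** Every $x\ne\varnothing$ has some $y\in\mathcal X^\star\setminus\{\varnothing\}$ such that $v(x,\cdot)/v(y,\cdot)$ is nondecreasing and at most $1$. (If $x\in\mathcal X^\star$, take $y=x$.)
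- **(F2)** If $y'\prec y$ in $\mathcal X^\star$, then $v(y',\cdot)/v(y,\cdot)$ is nonincreasing, at most $1$, and less than $1$ on $(\underline t,\overline t]$.

### 3.2 Generalized Frontiers and Stochastic Mechanisms

The next definition allows values to be negative. A compact, totally ordered menu $\mathcal X^\star$ is a ***generalized frontier*** if:

- $v(y,\cdot)-v(y',\cdot)$ is strictly increasing whenever $y'\prec y$;
- some compact set $\mathcal A\subseteq\Delta(\mathcal X^\star)$, totally ordered by stochastic dominance, ***covers*** $\mathcal X$. That is, for every $x$ and $s$, some $a\in\mathcal A$ has $v(a,t)\ge v(x,t)$ for $t\le s$ and $v(a,t)\le v(x,t)$ for $t\ge s$.

A frontier of either kind has ***ordered incremental elasticities*** if, on $(\underline t,\overline t]$, every increment $v(y,\cdot)-v(y',\cdot)$ with $y'\prec y$ is positive and
$$\frac{v(y_3,t)-v(y_2,t)}{v(y_2,t)-v(y_1,t)}\ \text{ is nondecreasing in }t\text{ whenever }y_1\prec y_2\prec y_3.\tag{1}$$
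Yang assumes a strict form of this condition.

**Theorem 2** (Yang 2026, Theorems 2 and 3). *(a) Every generalized frontier is optimal. (b) A frontier of either kind with ordered incremental elasticities is optimal among stochastic mechanisms.*

Theorem 2 is proved in the appendix and is not needed for Theorem 1.

## 4 Proof of the Main Theorem

The proof has three steps. We move each type to a lottery over neighboring frontier allocations. We then restore incentive compatibility without loss to the principal at any type. Finally, we remove the lotteries.

### 4.1 Reconstruction Lemma

By (F2), for $y'\prec y$ in $\mathcal X^\star$,
$$v(y,t)-v(y',t)=v(y,t)\Big(1-\frac{v(y',t)}{v(y,t)}\Big)\ \text{ is nonnegative and strictly increasing in }t.\tag{2}$$
In particular, the continuous map $y\mapsto v(y,\overline t)$ is strictly increasing on the compact set $\mathcal X^\star$. We identify $\mathcal X^\star$ with its image, a compact subset of an interval $R=[0,\overline r]$ that contains both endpoints. We call the points of $R$ ***qualities***.

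We fill the gaps of $\mathcal X^\star$ by random rounding. Let $\xi\in(0,1)$. If $r\in\mathcal X^\star$, put $\rho_\xi(r)=r$. If $r=(1-\alpha)y^-+\alpha y^+$ lies in a gap $(y^-,y^+)$ of $\mathcal X^\star$, put $\rho_\xi(r)=y^+$ when $\xi<\alpha$ and $\rho_\xi(r)=y^-$ otherwise. Define
$$w(r,t)=\int_0^1v(\rho_\xi(r),t)\,\mathrm d\xi.\tag{3}$$
Thus $w(\cdot,t)$ is the linear interpolation of $v(\cdot,t)$ across the gaps.

If $r<r'$, then $\rho_\xi(r)\le\rho_\xi(r')$ for all $\xi$. The inequality is strict with positive probability, because the two means are $r$ and $r'$. By (2), therefore:

- **(W)** $w$ is continuous in $r$, $w(0,\cdot)=0$, and $w(r',\cdot)-w(r,\cdot)$ is nonnegative and nondecreasing whenever $r<r'$.

These differences are in fact strictly increasing.

**Lemma 1** (Reconstruction). *For every $x\in\mathcal X$ and $s\in\mathcal T$, some $r\in R$ satisfies $w(r,s)=v(x,s)$ and $w(r,t)\le v(x,t)$ for all $t\ge s$.*

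*Proof.* If $x=\varnothing$, take $r=0$. Otherwise take $y$ from (F1). By the intermediate value theorem, some $r\in[0,y]$ has $w(r,s)=v(x,s)$. Since $\rho_\xi(r)\le y$ for all $\xi$, the ratio $w(r,\cdot)/v(y,\cdot)$ is nonincreasing by (F2). The ratio $v(x,\cdot)/v(y,\cdot)$ is nondecreasing, and the two ratios agree at $s$. ∎

### 4.2 Insertion Lemma

A ***contract*** is a pair $c=(r_c,p_c)\in R\times\mathbb R$. When type $t$ takes it, his utility is $u(c,t)=w(r_c,t)-p_c$, and the principal's payoff is
$$\pi(c,t)=\lambda(t)\,u(c,t)+p_c=w(r_c,t)+(\lambda(t)-1)\,u(c,t).\tag{4}$$
An ***assignment*** is any map $\gamma$ from types to contracts, not necessarily measurable. It is IR if $u(\gamma(t),t)\ge0$ for all $t$. It is IC if $u(\gamma(t),t)\ge u(\gamma(s),t)$ for all $s,t$, and ***downward IC*** if this holds whenever $s\le t$.

**Lemma 2** (Insertion). *Let $R$ be any compact set of reals with minimum $0$, and let $w$ satisfy (W). For every IR and downward IC assignment $\gamma$, there is an IR and IC assignment $\tilde\gamma$ such that*
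$$\pi(\tilde\gamma(t),t)\ge\pi(\gamma(t),t)\qquad\text{for every }t\in\mathcal T.\tag{5}$$

*Proof.* A *favorite* of a type in a finite list of contracts is one that maximizes his utility.

*Finitely many types.* We claim that for any $t_1<\dots<t_n$ there is a finite list $M$, containing $(0,0)$, such that:

- *(a)* every other contract in $M$ is some $\gamma(t_i)$ with its price weakly raised;
- *(b)* each $t_i$ has a favorite $a$ in $M$ with $\pi(a,t_i)\ge\pi(\gamma(t_i),t_i)$.

For $n=0$, take $M=\{(0,0)\}$. Suppose $M$ works for $t_1,\dots,t_{n-1}$, and write $t=t_n$ and $c=\gamma(t)$. Let $b$ be the favorite of $t$ in $M$ with the highest quality. By (a), downward IC, and IR,
$$u(c,t)\ge u(b,t).\tag{6}$$
There are three cases, each of which preserves (a).

**Case 1: $\pi(c,t)\le\pi(b,t)$.** Leave $M$ unchanged. Then $b$ satisfies (b) for $t$.

**Case 2: $\pi(c,t)>\pi(b,t)$ and $\lambda(t)\le1$.** By (4) and (6), $w(r_c,t)>w(r_b,t)$, so $r_c>r_b$. Raise the price of $c$ until $t$ is indifferent between it and $b$, and add the resulting contract to $M$. It is a favorite of $t$, and the price increase does not hurt the principal because $\lambda(t)\le1$. By (W), every lower type weakly prefers $b$ to the new contract, so his old favorites remain favorites.

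**Case 3: $\pi(c,t)>\pi(b,t)$ and $\lambda(t)>1$.** Add $c$ to $M$. By (6), it is a favorite of $t$. Consider an earlier type $s$, and let $a$ be his old favorite from (b). Either $a$ remains a favorite, or $c$ is now his favorite and $u(c,s)>u(a,s)$. In the second event, it suffices to show that $\pi(c,s)\ge\pi(a,s)$.

If $r_c\ge r_a$, this follows from the second expression in (4), since $\lambda(s)\ge\lambda(t)>1$.

Suppose $r_c<r_a$. Recall that $u(a,s)\ge u(b,s)$. This forces $r_a\le r_b$, since otherwise (W) would make $a$ an old favorite of $t$ with higher quality than $b$. It then also forces $p_a\le p_b$. As $u(a,t)\le u(b,t)$, we get $\pi(a,t)\le\pi(b,t)<\pi(c,t)$. Next, (W) and (6) give
$$u(c,s)-u(a,s)\ \ge\ u(c,t)-u(a,t)\ \ge\ 0.$$
Multiply the first difference by $\lambda(s)$ and the second by $\lambda(t)\le\lambda(s)$, and add $p_c-p_a$ to both. This yields
$$\pi(c,s)-\pi(a,s)\ \ge\ \pi(c,t)-\pi(a,t)\ >\ 0,$$
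which completes the induction.

*All types.* Given such a list, assign every type in $\mathcal T$ a favorite, using the one from (b) for each $t_i$. This assignment is IC and IR, and it satisfies (5) at $t_1,\dots,t_n$. Its prices lie in the fixed interval
$$I=\big[-u(\gamma(\overline t),\overline t),\ w(\max R,\overline t)\big].$$
The lower bound follows from (a), $w\ge0$, and the constraints of type $\overline t$ under $\gamma$. The upper bound follows from IR.

The space $(R\times I)^{\mathcal T}$ is compact by Tychonoff's theorem. For each $t$, let $C_t$ be the set of IC and IR assignments in this space that satisfy (5) at $t$. Each $C_t$ is closed, because it is defined by weak inequalities between continuous functions of one or two coordinates. We have just shown that any finitely many of the sets $C_t$ have a common point. Hence all of them have a common point $\tilde\gamma$. ∎

### 4.3 Purification Lemma

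We use two standard facts.

- *Helly's theorem.* A sequence of nondecreasing maps from $\mathcal T$ to a compact set of reals has a subsequence that converges at every point.
- *The envelope theorem* (Milgrom and Segal 2002, Theorem 2). Suppose a family of differentiable functions of $t$ has uniformly bounded derivatives, and a maximizing member is selected at each $t$. Then the maximum is an indefinite integral of the selected member's derivative.

**Lemma 3** (Purification). *There is a mechanism with allocations in $\mathcal X^\star$ whose objective is at least $\mathbb E[\pi(\gamma(t),t)]$ for every IC and IR assignment $\gamma$.*

*Proof.* For nondecreasing $r:\mathcal T\to R$, define
$$\Phi(r)=\mathbb E\Big[w(r(t),t)+(\lambda(t)-1)\int_{\underline t}^t w_t(r(z),z)\,\mathrm dz\Big].$$
By Helly's theorem and bounded convergence, some $y^\star$ maximizes $\Phi$ among nondecreasing maps $\mathcal T\to\mathcal X^\star$. Charge
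$$p^\star(t)=v(y^\star(t),t)-\int_{\underline t}^t v_t(y^\star(z),z)\,\mathrm dz.$$
IR holds because $v_t\ge0$. Type $t$ loses $\int_s^t[v_t(y^\star(z),z)-v_t(y^\star(s),z)]\,\mathrm dz$ by reporting $s$, and this is nonnegative by (2). So $(y^\star,p^\star)$ is a mechanism, and its objective is $\Phi(y^\star)$.

Now let $\gamma=(r,p)$ be IC and IR, and put $U(t)=u(\gamma(t),t)$. Since $w$ has strictly increasing differences, adding the two IC constraints between any two types shows that $r$ is nondecreasing. The envelope theorem gives $U(t)=U(\underline t)+\int_{\underline t}^t w_t(r(z),z)\,\mathrm dz$. In particular, $\gamma$ is measurable. By (4), (3), and Fubini's theorem,
$$\mathbb E[\pi(\gamma(t),t)]=\Phi(r)-(1-\mathbb E[\lambda])\,U(\underline t)\ \le\ \Phi(r)=\int_0^1\Phi(\rho_\xi\circ r)\,\mathrm d\xi\ \le\ \Phi(y^\star).$$
The last step holds because each $\rho_\xi\circ r$ is a nondecreasing map into $\mathcal X^\star$. ∎

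### 4.4 Completion of the Proof

Let $(x,p)$ be any mechanism. For each $s$, take a quality $r(s)$ from Lemma 1 applied to $x(s)$ and $s$, and set $\gamma(s)=(r(s),p(s))$. Every type keeps his utility and his payment. Hence $\gamma$ is IR, and $\pi(\gamma(t),t)$ is the principal's original payoff at $t$. For $s\le t$,
$$u(\gamma(s),t)\le v(x(s),t)-p(s)\le v(x(t),t)-p(t)=u(\gamma(t),t),$$
so $\gamma$ is downward IC.

Lemma 2 gives an IC and IR assignment that is weakly better for the principal at every type. By Lemma 3, its expected payoff is at most that of $(y^\star,p^\star)$. Since $(x,p)$ was arbitrary, $(y^\star,p^\star)$ is optimal. This proves Theorem 1. ∎

## 5 Conclusion

The proof shows why the optimal menu does not depend on the type distribution. For given weights $\lambda$, Lemmas 1 and 2 replace any mechanism by a single mechanism over frontier lotteries that is weakly better at every type, and hence under every prior. The distribution enters only in Lemma 3, where the lotteries are removed and prices are chosen. That lemma needs no density, so a compact menu satisfying (F1) and (F2) is optimal under every Borel distribution with $\mathbb E[\lambda]\le1$.

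## Appendix A: Omitted Proofs

### A.1 Proof of Theorem 2(a)

Values need not increase along a generalized frontier. We restore this property by allowing free disposal.

*Qualities.* The outside option is the least element of $\mathcal X^\star$, so we may add its point mass to $\mathcal A$. The continuous map $\psi=v(\cdot,\overline t)-v(\cdot,\underline t)$ identifies $\mathcal X^\star$, in order, with a compact set of reals. Let $\rho_\xi(a)$ now denote the $\xi$-quantile of $a\in\mathcal A$. It is nondecreasing in $a$, and $v(a,t)=\int_0^1v(\rho_\xi(a),t)\,\mathrm d\xi$. Hence $v$ has strictly increasing differences on $\mathcal A\times\mathcal T$, and $\psi$ identifies $\mathcal A$ with a compact set $R$ of reals with minimum $0$.

The proof of Lemma 3 uses only this representation and strictly increasing differences. It therefore applies to assignments over $\mathcal A$, with $v$ in place of $w$. It remains to dominate each mechanism by an IC and IR assignment of this kind.

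*Free disposal.* With all qualities ranging over $R$, put $\hat w(r,t)=\max_{k\le r}v(k,t)$. This is continuous in $r$ and vanishes at $r=0$. For $r<r'$,
$$\hat w(r',t)-\hat w(r,t)=\max_{r\le k'\le r'}\ \min_{k\le r}\ \big[v(k',t)-v(k,t)\big]^+,$$
which is nonnegative and nondecreasing in $t$. So $\hat w$ satisfies (W). The gain from disposal,
$$d(r,t)=\hat w(r,t)-v(r,t)=\max_{k\le r}\,[v(k,t)-v(r,t)],$$
is nonnegative and nonincreasing in $t$.

*Improvement.* Let $(x,p)$ be a mechanism. For each $s$, take $r(s)\in R$ covering $x(s)$ at $s$, and assign it at the price $p(s)+d(r(s),s)$. Under $\hat w$, type $s$ keeps his utility and pays weakly more. A type $t\ge s$ who takes this contract gets
$$v(r(s),t)+d(r(s),t)-d(r(s),s)-p(s)\ \le\ v(x(s),t)-p(s).$$
The assignment is thus IR and downward IC. Lemma 2 improves it to an assignment $(\tilde r,\tilde p)$ that is IC and IR under $\hat w$.

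Replace each $\tilde r(t)$ by a quality that attains the maximum defining $\hat w(\tilde r(t),t)$, and evaluate contracts by $v$. Payments and truthful utilities are unchanged, and the utility of every misreport weakly falls. This is the required assignment. ∎

### A.2 Proof of Theorem 2(b)

Increments along $\mathcal X^\star$ are nonnegative and strictly increasing. So the interpolation $w$ of Section 4.1 is defined, and Lemmas 2 and 3 apply to it. We extend Lemma 1 to lotteries $\ell\in\Delta(\mathcal X)$ at every type $s>\underline t$.

Fix $t\ge s$. Since $w(\cdot,s)$ is continuous and strictly increasing, we can write $w(r,t)=g(w(r,s))$ for a continuous function $g$ on $[0,w(\overline r,s)]$. By (1), consecutive chords of $g$ between points of $\{v(y,s):y\in\mathcal X^\star\}$ have nondecreasing slopes. On the gaps of this set, $g$ is affine. Hence $g$ is convex.

For each $x\in\mathcal X$, Lemma 1 or the covering property gives a lottery $a$ on $\mathcal X^\star$ with $v(a,s)=v(x,s)$ and $v(a,t)\le v(x,t)$. Thus $v(x,s)$ lies in the domain of $g$, and Jensen's inequality gives
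$$g(v(x,s))=g(v(a,s))\le v(a,t)\le v(x,t).$$
Averaging over $x\sim\ell$ and applying Jensen's inequality again gives $g(v(\ell,s))\le v(\ell,t)$. So the unique quality $r$ with $w(r,s)=v(\ell,s)$ satisfies $w(r,t)\le v(\ell,t)$ for every $t\ge s$.

Given a stochastic mechanism, assign each type $s>\underline t$ the quality obtained in this way from his lottery, at his original price. Assign $(0,0)$ to $\underline t$. As in Section 4.4, this assignment is IR and downward IC. It changes the principal's payoff only at $\underline t$, which has probability zero. Lemmas 2 and 3 then show that $(y^\star,p^\star)$ does at least as well as the stochastic mechanism. ∎
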